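# Cylinders in prime Fano threefolds of genus 7

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cheltsov, Park, Prokhorov and Zaidenberg conjectured that no smooth prime Fano threefold of genus 7 contains a cylinder. We disprove this. If the Hilbert scheme of lines of such a threefold $X$ has a singularity other than a node, then $X$ has an open subset isomorphic to $\mathbb A^1\times\mathbb G_m^2$, and $X$ is of cluster type. These threefolds exist and form an irreducible family of codimension 2. For some of them, the affine cone has trivial Makar-Limanov invariant and its special automorphism group has a dense open orbit.

## 1. Introduction

We work over $\mathbb C$. A *cylinder* is a nonempty open subset of the form $Z\times\mathbb A^1$. A *prime Fano threefold* is a smooth projective threefold $X$ such that $-K_X$ is ample and generates $\operatorname{Pic}X$. Its *genus* $g$ is defined by $(-K_X)^3=2g-2$. We write $F(X)$ for its Hilbert scheme of lines, and set
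$$R(X)=\bigoplus_{j\ge0}H^0(X,-jK_X).$$
The affine cone $\operatorname{Spec}R(X)$ has a nontrivial $\mathbb G_a$-action exactly when $X$ contains a cylinder [KPZ13].

A Fano threefold containing a cylinder is rational, and all prime Fano threefolds of genus 7, 9, 10 or 12 are rational. Kishimoto, Prokhorov and Zaidenberg found cylinders in genus 12 [KPZ11], and in genus 9 and 10 when $F(X)$ is singular [KPZ14]. Virin [V] removed the hypothesis on $F(X)$. For the remaining genus, the following was expected.

**1.1. Conjecture** ([CPPZ, Conjecture 3.13]). *No prime Fano threefold of genus 7 contains a cylinder.*

The strongest evidence comes from a related notion. A normal threefold is of *cluster type* if it admits a birational map from $\mathbb G_m^3$, an open embedding outside a subset of codimension at least 2, under which the invariant volume form of the torus acquires no zeros. Alves da Silva, Figueroa, Moraga and Yáñez proved:

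**1.2. Theorem** ([AFMY, Theorems 1.3, 1.4 and 1.7]). *Smooth Fano threefolds of cluster type contain cylinders. Of the 88 families of smooth Fano threefolds with rational general member, 87 have general member of cluster type. The exception is the family of prime Fano threefolds of genus 7, whose general member is not of cluster type.*

They leave open whether some special member of that family is of cluster type [AFMY, §1.3]. We show that one is, and that Conjecture 1.1 is false.

Call a line $L\subset X$ *degenerate* if $[L]$ is neither a smooth point nor a node of $F(X)$. Our results are as follows.

**(1) Theorem 4.1.** *If a prime Fano threefold of genus 7 contains a degenerate line, then it has an open subset isomorphic to $\mathbb A^1\times\mathbb G_m^2$ and is of cluster type.*

**(2) Theorem 5.2.** *Such threefolds exist. They form an irreducible family of codimension 2 among the smooth three-dimensional linear sections of the spinor tenfold.*

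**(3) Corollary 5.3.** *Each of the 88 families has a member of cluster type. Being of cluster type is not an open condition in smooth families of prime Fano threefolds.*

**(4) Theorem 6.2.** *For some prime Fano threefold $X$ of genus 7, the ring $R(X)$ has trivial Makar-Limanov invariant, and the $\mathbb G_a$-actions on $\operatorname{Spec}R(X)$ generate a group with a dense open orbit.*

We do not decide whether a *general* prime Fano threefold of genus 7 contains a cylinder.

The idea of using a singular point of $F(X)$, together with the double projection from the corresponding line, is due to [KPZ14]. In genus 9 and 10 that projection is birational. In genus 7 it is only a pencil, so a different argument is needed. We show that a degenerate line lets one write an affine chart of $X$ as two equations that are linear in two of the five variables. The determinant of this linear system has the form $\xi\eta-P(t)$. Hence $X$ contains the complement in $\mathbb A^3$ of the Danielewski surface $\xi\eta=P(t)$, and that complement contains a cylinder.

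## 2. Preliminaries

We write $e_1,e_2,e_3$ for the standard basis of $\mathbb C^3$. The symbols $\cdot$ and $\times$ denote the bilinear dot and cross products.

**2.1. The spinor tenfold.** Let $V=\mathbb C^{16}$ have coordinates
$$(x_0,x_1;\ a,b;\ c,d;\ s_0,s_1),\qquad a,b,c,d\in\mathbb C^3.$$
The spinor tenfold $\Sigma\subset\mathbb P(V)$ is the closure of the set of points $(1:M:\operatorname{Pf}M)$. Here $M$ is a skew $5\times5$ matrix and $\operatorname{Pf}M$ is the list of its principal $4\times4$ Pfaffians. It is smooth, and its ideal is generated by ten quadrics [M95].

Put $(M_{23},M_{31},M_{12})=c$, $M_{45}=x_1$, and $M_{i4}=a_i$, $M_{i5}=b_i$ for $i\le3$. Up to sign, the Pfaffians are $s_0=c\cdot a$, $s_1=c\cdot b$ and the entries of $d=x_1c-a\times b$. The ten quadrics are therefore
$$x_1c-x_0d=a\times b,\tag{1}$$
$$x_0s_0=c\cdot a,\quad x_0s_1=c\cdot b,\quad x_1s_0=d\cdot a,\quad x_1s_1=d\cdot b,\tag{2}$$
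$$s_0b-s_1a=c\times d.\tag{3}$$
Let $\ell\subset\Sigma$ be the line on which all coordinates except $x_0,x_1$ vanish. Let $\ell'$ be the line on which all except $s_0,s_1$ vanish.

**2.2. Symmetries.** The group $\operatorname{Spin}_{10}$ acts transitively on the 15-dimensional variety of lines in $\Sigma$.

Equations (1)–(3) are also preserved by $G=\mathrm{SL}_3\times\mathrm{SL}_2\times\mathrm{SL}_2$, acting as follows:

- $g\in\mathrm{SL}_3$ acts on $c,d$ by $g$, and on $a,b$ by its inverse transpose;
- the first $\mathrm{SL}_2$ acts simultaneously on the pairs $(x_0,x_1)$ and $(c,d)$;
- the second $\mathrm{SL}_2$ acts simultaneously on $(s_0,s_1)$ and $(a,b)$.

This group preserves $\ell$ and $\ell'$. The involution
$$\iota(x;a,b;c,d;s)=(-s;c,d;a,b;-x)$$
preserves $\Sigma$ and exchanges the two lines.

**2.3. Linear sections.** Let $\mathscr G\subset\operatorname{Gr}(9,V)$ be the open set of subspaces $\Lambda$ such that $\mathbb P(\Lambda)$ meets $\Sigma$ transversally. It has dimension 63. For $\Lambda\in\mathscr G$, adjunction and the Lefschetz theorem show that $X_\Lambda=\Sigma\cap\mathbb P(\Lambda)$ is an anticanonically embedded prime Fano threefold of genus 7. By Mukai's theorem, every prime Fano threefold of genus 7 arises in this way [M89, M95]. Every surface in $X_\Lambda$ has degree divisible by 12, so $X_\Lambda$ contains no plane.

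**2.4. Deformations of lines.** The normal bundle $\mathcal N$ of a line $L\subset X_\Lambda$ has degree $-1$, so $h^0(\mathcal N)-h^1(\mathcal N)=1$. The completed local ring of $F(X_\Lambda)$ at $[L]$ has embedding dimension $h^0(\mathcal N)$ and is defined by at most $h^1(\mathcal N)$ equations [K, §I.2]. Thus it is regular if its embedding dimension is at most 1, and it is defined by one equation if its embedding dimension is 2.

**2.5. Definition.** A subspace $N\subseteq\mathbb C^3\oplus\mathbb C^3$ is *regular* if the map
$$N\to\mathbb C^3,\qquad(c,d)\mapsto\tau_1c-\tau_0d,$$
is surjective for every $\tau=(\tau_0,\tau_1)\ne0$. We set
$$C(N)=\{\nu\in\mathbb C^3\mid(\tau_0\nu,\tau_1\nu)\in N\text{ for some }\tau\ne0\}.$$
Regularity is an open condition. The basic example of a regular subspace is
$$N_0=\{((u_0,u_1,u_2),(u_1,u_2,u_3))\mid u\in\mathbb C^4\}.$$

**2.6. Lemma.** *Let $N$ be regular.*

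(a) *We have $\dim N\ge4$. If $\dim N=4$, then an element of $\mathrm{SL}_3$ carries $N$ to $N_0$.*

(b) *We have $C(N_0)=\{\nu_1\nu_3=\nu_2^2\}$. The stabilizer of $N_0$ in $\mathrm{SL}_3\times\mathrm{SL}_2$ is transitive on the lines of this cone through the origin.*

(c) *If $\dim N=4$, the map $N\to\mathbb C^3$, $(c,d)\mapsto c\times d$, is surjective.*

*Proof.* (a) Clearly $\dim N\ge3$. If equality held, the determinant of the map in 2.5 would be a binary cubic in $\tau$ with no zero.

Suppose that $\dim N=4$. Let $N^\perp$ be the plane of pairs $(\phi,\psi)$ such that $\phi\cdot c+\psi\cdot d$ vanishes on $N$. Regularity says that $\phi$ and $\psi$ are linearly independent for every nonzero such pair.

The two projections $N^\perp\to\mathbb C^3$ are therefore injective. Their images are distinct, since otherwise an eigenvector of the resulting automorphism of $N^\perp$ would be a dependent pair. Let $f_2$ span the intersection of the images. Then $N^\perp$ has a basis $(-f_2,f_1)$, $(-f_3,f_2)$, and $f_1,f_2,f_3$ is a basis of $\mathbb C^3$. In the corresponding coordinates $N$ is given by $d_1=c_2$, $d_2=c_3$. Scalars preserve $N$, so the change of coordinates can be taken in $\mathrm{SL}_3$.

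(b) The elements of $N_0$ with $c\times d=0$ are the pairs
$$(\tau_0\nu,\tau_1\nu),\qquad\nu=(\tau_0^2,\tau_0\tau_1,\tau_1^2).$$
They form the cone over a twisted cubic and span $N_0$. This gives $C(N_0)$. It also shows that $(S^2h,h)$ stabilizes $N_0$ for every $h\in\mathrm{SL}_2$, which gives transitivity.

(c) Let $\nu\ne0$. The subspace of $N$ defined by $\nu\cdot c=\nu\cdot d=0$ has dimension at least 2, and on it $c\times d\in\mathbb C\nu$. A twisted cubic contains no line, so $c\times d$ is not identically zero there. After rescaling, it takes the value $\nu$. ∎

## 3. A normal form along a degenerate line

The goal of this section is Proposition 3.2. Let $\Lambda\subset V$ be a 9-dimensional subspace with $\ell\subset\mathbb P(\Lambda)$. Define
$$K=\Lambda\cap\{x=c=d=s=0\},\qquad N=\{(c,d)\mid(x;a,b;c,d;0)\in\Lambda\text{ for some }x,a,b\}.$$
We regard $K$ as a space of pairs $(a,b)$.

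**3.1. Lemma.** *The space $\mathbb P(\Lambda)$ is transversal to $\Sigma$ along $\ell$ if and only if $s:\Lambda\to\mathbb C^2$ is surjective and $N$ is regular. In that case $(\dim K,\dim N)$ is $(0,5)$ or $(1,4)$.*

*Proof.* By (1) and (2), the tangent space to the cone over $\Sigma$ at the point $x=\tau$ of $\ell$ is $\{s=0,\ \tau_1c=\tau_0d\}$. Transversality there means that $(s,\tau_1c-\tau_0d):\Lambda\to\mathbb C^5$ is surjective. This proves the first assertion. It follows that $\dim K+\dim N=5$, and Lemma 2.6(a) finishes the proof. ∎

Suppose that $\Lambda\in\mathscr G$ and $N=N_0$, and let $(a^*,b^*)$ span $K$. Then $\Lambda$ has coordinates $x_0,x_1,w,u_0,\dots,u_3,s_0,s_1$ in which
$$\begin{aligned}
c&=(u_0,u_1,u_2),&d&=(u_1+\sigma_1,\ u_2+\sigma_2,\ u_3),\\
a&=wa^*+A,&b&=wb^*+B.
\end{aligned}\tag{4}$$
Here $\sigma_1,\sigma_2$ are linear forms in $s$, and $A,B$ are triples of linear forms in $u,s$. We say that $\Lambda$ is *in normal form* if moreover $(a^*,b^*)=(e_2,e_3)$.

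**3.2. Proposition.** *Let $\Lambda\in\mathscr G$ and $\ell\subset X=X_\Lambda$.*

(a) *If $K=0$, then $F(X)$ is smooth at $[\ell]$.*

(b) *If $K$ is spanned by $(a^*,b^*)\ne0$, then $n=a^*\times b^*$ is nonzero. The line $\ell$ is degenerate if and only if $n\in C(N)$.*

(c) *If $\ell$ is degenerate, then an element of $G$ puts $\Lambda$ in normal form.*

*Proof.* Let $(\mathcal O,\mathfrak m)$ be the completed local ring of $F(X)$ at $[\ell]$. On the universal line over $\mathcal O$, the coordinates $a,b,c,d,s$ are linear forms in $x_0,x_1$. Their coefficients generate $\mathfrak m$. These forms satisfy (1)–(3) and the equations of $\Lambda$.

Modulo $\mathfrak m^2$, equation (2) gives $s\equiv0$. Equation (1) gives $(c,d)\equiv(x_0\zeta,x_1\zeta)$ for a triple $\zeta$ of elements of $\mathfrak m$. Hence
$$\phi\cdot\zeta\equiv\psi\cdot\zeta\equiv0\pmod{\mathfrak m^2}\qquad\text{for all }(\phi,\psi)\in N^\perp.\tag{5}$$

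(a) Here $N^\perp$ is spanned by an independent pair $(\phi,\psi)$, and $a,b$ are linear functions of $c,d,s$ on $\Lambda$. By (5), $\dim\mathfrak m/\mathfrak m^2\le1$. Now apply 2.4.

(b) If $n=0$, then the plane spanned by $\ell$ and $K$ satisfies (1)–(3) and lies in $X$. This contradicts 2.3, so $n\ne0$.

By Lemma 2.6(a), we may assume that $N=N_0$ and use (4). Now (5) gives $\zeta\equiv0$, so $u\equiv0\pmod{\mathfrak m^2}$. Then (2) gives $s\equiv0\pmod{\mathfrak m^3}$.

Write $w=\lambda_0x_0+\lambda_1x_1$. The elements $\lambda_0,\lambda_1$ generate $\mathfrak m$. They are independent modulo $\mathfrak m^2$, because $u=s=0$ with arbitrary $w$ solves (1)–(3) to first order. By 2.4,
$$\mathcal O=\mathbb C[[\lambda_0,\lambda_1]]/(f),\qquad f\in(\lambda_0,\lambda_1)^2.$$

For a triple $T=(T_1,T_2,T_3)$ of quadratic forms in $x_0,x_1$, put
$$\Psi(T)=[x_0^2]T_1+[x_0x_1]T_2+[x_1^2]T_3,$$
where brackets denote coefficients. If $T_i=x_1u_{i-1}-x_0u_i$ and $u_i=p_ix_0+q_ix_1$, then
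$$\Psi(T)=-p_1+(p_1-q_2)+q_2=0.\tag{6}$$
Modulo $\mathfrak m^3$, the left side of (1) has this form and the right side is $w^2n$. Applying $\Psi$ gives
$$n_1\lambda_0^2+2n_2\lambda_0\lambda_1+n_3\lambda_1^2\in\mathfrak m^3.$$
This quadratic form is nonzero, so up to a nonzero scalar it is the quadratic part of $f$. Thus $[\ell]$ is a singular point, and it is a node exactly when $n_1n_3\ne n_2^2$.

(c) By Lemma 2.6(a,b), we can arrange that $N=N_0$ and $n\in\mathbb Ce_1$. Then $a^*,b^*$ is a basis of $\langle e_2,e_3\rangle$. Acting by the second $\mathrm{SL}_2$ and rescaling the generator of $K$, we obtain $(a^*,b^*)=(e_2,e_3)$. ∎

The next fact is needed only for the dimension count in Theorem 5.2.

**3.3. Lemma.** *Let $\Lambda\in\mathscr G$ be in normal form, and let $\mu$ be the coefficient of $u_0$ in $B_1$. If $\mu\ne0$, then $F(X_\Lambda)$ is reduced at $[\ell]$.*

*Proof.* Keep the notation of the preceding proof. The quadratic part of $f$ is $\lambda_0^2$. Suppose that $\mathcal O$ is not reduced. Then $f$ is a unit times the square of a series with linear part $\lambda_0$. So there is a homomorphism $\mathcal O\to\mathbb C[[\varepsilon]]$ under which $\lambda_1=\varepsilon$ and $\lambda_0\equiv0\pmod{\varepsilon^2}$.

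Modulo $\varepsilon^3$, equation (1) reads $x_1c-x_0d\equiv\varepsilon^2x_1^2e_1$. It has the solution $u\equiv(\varepsilon^2x_1,0,0,0)$, which is unique by the argument giving (5). Substituting this in (2) gives $s\equiv0\pmod{\varepsilon^4}$.

Let $A^0,B^0\in\mathbb C^3$ be the coefficients of $u_0$ in $A,B$. Then
$$a\times b\equiv w^2e_1+\varepsilon^3x_1^2\,(e_2\times B^0+A^0\times e_3)\pmod{\varepsilon^4}.$$
The third entry of the vector in parentheses is $-\mu$. By (1) and (6),
$$0\equiv\Psi(a\times b)\equiv\lambda_0^2-\mu\varepsilon^3\equiv-\mu\varepsilon^3\pmod{\varepsilon^4}.$$
Hence $\mu=0$. ∎

## 4. From degenerate lines to cylinders

**4.1. Theorem.** *Let $X$ be a prime Fano threefold of genus 7 that contains a degenerate line.*

(a) *For some $P\in\mathbb C[t]$, there is an open subset of $X$ isomorphic to*
$$U=\{(t,\xi,\eta)\in\mathbb A^3\mid\xi\eta-P(t)\ne0\}.$$

(b) *There is an open subset of $X$ isomorphic to $\mathbb A^1\times\mathbb G_m^2$.*

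(c) *The threefold $X$ is of cluster type.*

*Proof.* By 2.2, 2.3 and Proposition 3.2, we may assume that $X=X_\Lambda$ with $\Lambda$ in normal form. Let $X_1=X\cap\{s_1\ne0\}$. In this chart we set $s_1=1$ and $t=s_0$.

(a) By (2) and (3), the chart $s_1=1$ of $\Sigma$ is a closed subvariety of the graph
$$x_0=c\cdot b,\qquad x_1=d\cdot b,\qquad a=tb-c\times d.$$
This graph is isomorphic to $\mathbb A^{10}$, so the two coincide. The expressions (4) do not involve $x_0,x_1$, which can therefore be eliminated. As a scheme, $X_1$ is given in the affine space with coordinates $t,w,u_0,\dots,u_3$ by
$$c\times d=w\,(0,-1,t)+tB-A.\tag{7}$$

Put $m=(t^2,t,1)$. The vectors $e_1,e_2,m$ form a basis of $\mathbb C[t]^3$, so (7) is equivalent to its dot products with them. The product with $e_2$ eliminates $w$. The other two do not involve $w$.

Let $\mathcal L$ be the set of polynomials in $\mathbb C[t,u]$ of total degree at most 1 in $u$. By (4), the entries of $c\times d$ are congruent modulo $\mathcal L$ to those of
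$$\Delta=(u_1u_3-u_2^2,\quad u_1u_2-u_0u_3,\quad u_0u_2-u_1^2).$$
Thus $X_1\subset\mathbb A^5$ is defined by two equations
$$e_1\cdot\Delta=L_1,\qquad m\cdot\Delta=L_2,\qquad\text{with }L_1,L_2\in\mathcal L.\tag{8}$$

Make the triangular change of variables
$$\begin{aligned}
v_0&=u_0-3tu_1+3t^2u_2-t^3u_3,&v_1&=u_1-2tu_2+t^2u_3,\\
v_2&=u_2-tu_3,&v_3&=u_3.
\end{aligned}\tag{9}$$
It preserves $\mathcal L$, and expanding gives
$$e_1\cdot\Delta=v_1v_3-v_2^2,\qquad m\cdot\Delta=v_0v_2-v_1^2.$$
Let $\alpha,\beta\in\mathbb C[t]$ be the coefficients of $v_0,v_3$ in $L_1$, and let $\gamma,\delta\in\mathbb C[t]$ be their coefficients in $L_2$. Set
$$\xi=v_1-\beta,\qquad\eta=v_2-\gamma.$$
Then $t,\xi,\eta,v_0,v_3$ are coordinates on $\mathbb A^5$, and (8) becomes
$$\begin{pmatrix}\xi&-\alpha\\-\delta&\eta\end{pmatrix}\begin{pmatrix}v_3\\v_0\end{pmatrix}=\begin{pmatrix}h_1\\h_2\end{pmatrix},\qquad h_1,h_2\in\mathbb C[t,\xi,\eta].\tag{10}$$
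The determinant of this system is
$$q=\xi\eta-P(t),\qquad P=\alpha\delta.$$
By Cramer's rule, $(t,\xi,\eta)$ maps $X_1\cap\{q\ne0\}$ isomorphically onto $U$.

(b) On $U\cap\{\xi\ne0\}$ we have $\eta=(q+P(t))/\xi$. So $(t,\xi,q)$ identifies this open set with $\mathbb A^1\times\mathbb G_m^2$.

(c) Removing $\{t=0\}$ from this cylinder gives an open torus with coordinates $t,\xi,q$. We compute the divisor of its invariant volume form.

The variety $X_1$ is the smooth complete intersection (10). The Jacobian determinant of the two equations with respect to $(v_3,v_0)$ is $q$. Hence the Poincaré residue
$$\omega=\frac{dt\wedge d\xi\wedge d\eta}{q}=\frac{dt\wedge d\xi\wedge dq}{\xi q}$$
is regular and nowhere zero on $X_1$.

Let $H_i=X\cap\{s_i=0\}$. These are prime divisors, because their class $-K_X$ generates $\operatorname{Pic}X$. The divisor of $\omega$ is supported on $H_1$, so it equals $-H_1$. Since $\operatorname{div}(t)=H_0-H_1$, the invariant form $\omega/t$ has divisor $-H_0$. In particular it has no zeros. ∎

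## 5. Threefolds with degenerate lines

It remains to show that degenerate lines occur on smooth threefolds. We construct threefolds with two such lines, since these are also needed in Section 6.

Choose general 4-dimensional subspaces $N'$ of the space of pairs $y=(a,b)$ and $N$ of the space of pairs $z=(c,d)$. Both are regular. On the open subset $\{y\ne0,\ z\ne0\}$ of $\Sigma$, the linear forms in $y$ have no common zero, and neither do those in $z$. By Bertini's theorem,
$$\Sigma'=\{p\in\Sigma\mid0\ne y\in N',\ 0\ne z\in N\}$$
is a transversal intersection.

The cones $C(N)$ and $C(N')$ both span $\mathbb C^3$. So we can choose $n\in C(N)$ and $n'\in C(N')$ with
$$n\cdot n'\ne0.\tag{11}$$
By Lemma 2.6(c), there are $y^*=(a^*,b^*)\in N'$ and $z^*=(c^*,d^*)\in N$ such that
$$a^*\times b^*=n,\qquad c^*\times d^*=n'.$$
For a linear isomorphism $\theta:N/\mathbb Cz^*\to N'/\mathbb Cy^*$, define
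$$\Lambda_\theta=\{(x;y;z;s)\in V\mid y\in N',\ z\in N,\ \bar y=\theta(\bar z)\},$$
where bars denote residue classes. This space has dimension 9, and its projectivization contains $\ell$ and $\ell'$. The involution $\iota$ takes it to a space of the same kind, with $(N,z^*)$ and $(N',y^*)$ exchanged and $\theta$ replaced by $\theta^{-1}$.

**5.1. Proposition.** *For general $\theta$, we have $\Lambda_\theta\in\mathscr G$, and both $\ell$ and $\ell'$ are degenerate lines of $X_{\Lambda_\theta}$.*

*Proof.* First consider the points of $\Sigma\cap\mathbb P(\Lambda_\theta)$ with $\bar z\ne0$. They also have $\bar y\ne0$, so they lie in $\Sigma'$. Let $p$ range over the part of the cone over $\Sigma'$ where $\bar z\ne0$. The map
$$(\theta,p)\longmapsto\bar y-\theta(\bar z)\in N'/\mathbb Cy^*$$
is a submersion, because its derivative in $\theta$ is already surjective. Its zero set is therefore smooth. Applying generic smoothness to the projection of that set to the space of $\theta$, we find that for general $\theta$ the intersection is transversal at all points with $\bar z\ne0$.

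At any other point of the intersection, $y=wy^*$ and $z=w'z^*$ for some scalars $w,w'$. The dot product of (1) with $n'$ gives $w^2\,n\cdot n'=0$. The dot product of (3) with $n$ gives $w'^2\,n\cdot n'=0$. By (11), $w=w'=0$. Then (2) gives $x_is_j=0$ for all $i,j$, so the point lies on $\ell\cup\ell'$.

Along $\ell$, the spaces defined in Section 3 are $\mathbb Cy^*$ and $N$, and $s:\Lambda_\theta\to\mathbb C^2$ is surjective. Lemma 3.1 gives transversality along $\ell$. Applying $\iota$ gives it along $\ell'$. Thus $\Lambda_\theta\in\mathscr G$.

Finally, $n\in C(N)$ and $n'\in C(N')$, so both lines are degenerate by Proposition 3.2(b). ∎

**5.2. Theorem.** *The set of $\Lambda\in\mathscr G$ such that $X_\Lambda$ contains a degenerate line is a nonempty irreducible constructible set of codimension 2. In particular, Conjecture 1.1 is false.*

*Proof.* The set is nonempty by Proposition 5.1. With Theorem 4.1, this disproves the conjecture.

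Consider the pairs $(N,K)$ in which $N$ is regular of dimension 4 and $K=\mathbb C(a^*,b^*)$ satisfies $0\ne a^*\times b^*\in C(N)$. They form a single $G$-orbit, by the proof of Proposition 3.2(c). The space $N$ varies in an open subset of $\operatorname{Gr}(4,6)$, and then $K$ varies in an open subset of a hypersurface of $\mathbb P^5$. So the orbit is irreducible of dimension $8+4=12$.

Fix such a pair. The subspaces $\Lambda$ that contain the cone over $\ell$, surject onto the $s$-plane and give rise to $(N,K)$ form an affine space. To specify one, we give $\sigma_1,\sigma_2$ and the pair $(A,B)$ modulo $K$, as in (4). This affine space has dimension $2\cdot2+5\cdot6=34$. The condition $\Lambda\in\mathscr G$ is open.

Let $\mathscr I$ be the set of pairs $(L,\Lambda)$ with $\Lambda\in\mathscr G$ and $L$ a degenerate line of $X_\Lambda$. By Proposition 3.2 and the transitivity of $\operatorname{Spin}_{10}$ on lines, $\mathscr I$ is irreducible of dimension
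$$15+12+34=61.$$
A general $\Lambda$ in normal form has $\mu\ne0$. For such a $\Lambda$, Lemma 3.3 shows that $[\ell]$ is an isolated singular point of $F(X_\Lambda)$. So some fibre of $\mathscr I\to\mathscr G$ has an isolated point, and the map is generically finite. Its image has dimension $61=\dim\mathscr G-2$. ∎

**5.3. Corollary.** *Each of the 88 families of smooth Fano threefolds with rational general member has a member that is of cluster type and contains a cylinder. Being of cluster type is not an open condition in smooth families of prime Fano threefolds.*

*Proof.* Theorem 1.2 covers 87 families, and Theorems 4.1 and 5.2 cover the last one. The family of all $X_\Lambda$ over the irreducible base $\mathscr G$ has fibres of cluster type. By Theorem 1.2, its general fibre is not of cluster type. ∎

## 6. The Makar-Limanov invariant of the cone

For a $\mathbb C$-domain $R$, the *Makar-Limanov invariant* $\operatorname{ML}(R)$ is the ring of elements killed by every locally nilpotent derivation of $R$. We compute it for $R=R(X)$, where $X=X_{\Lambda_\theta}$ is as in Proposition 5.1.

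After applying an element of $G$ independent of $\theta$ and rescaling $y^*$, we may assume that $N=N_0$ and $y^*=(e_2,e_3)$. Then $\Lambda_\theta$ is in normal form, with $\sigma_1=\sigma_2=0$. The pair $(A,B)$ depends only on $u$, and is a linear map $N_0\to N'$ lifting $\theta$. We keep the notation of the proof of Theorem 4.1.

**6.1. Lemma.** *For general $\theta$, the polynomial $P$ is nonconstant, and the restriction of $q$ to $\ell'\cap X_1$ is a polynomial of degree 5 in $t$.*

*Proof.* Let $z_0,\dots,z_3$ be the basis of $N_0$ dual to $u_0,\dots,u_3$. Put
$$\rho=t^3z_0+t^2z_1+tz_2+z_3,\qquad E=tB-A.$$
Here $L_1=e_1\cdot E$ and $L_2=m\cdot E$. Inverting (9), we find
$$\alpha=e_1\cdot E(z_0),\quad\beta=e_1\cdot E(\rho),\quad\gamma=m\cdot E(z_0),\quad\delta=m\cdot E(\rho).$$
On $\ell'$ we have $u=0$, so $q$ restricts to $\beta\gamma-\alpha\delta$. This expression does not change if we replace $m$ by $m-t^2e_1$ and $\rho$ by $\rho-t^3z_0$. It therefore has degree at most 5, and its coefficient of $t^5$ is
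$$\kappa=B_1(z_1)B_2(z_0)-B_1(z_0)B_2(z_1).$$
The coefficient of $t$ in $\alpha$ is $B_1(z_0)$, and $\delta(0)=-A_3(z_3)$. So it suffices to show that none of $\kappa$, $B_1(z_0)$ and $A_3(z_3)$ vanishes identically in $\theta$.

The coordinates $b_1,b_2,a_3$ vanish at $y^*$, so they define linear forms on $N'/\mathbb Cy^*$. Since $N'$ is regular, $b_1,b_2$ are independent and $a_3\ne0$ on this space.

Next, $n=e_1$, so (11) says that the quadratic form $e_1\cdot(c\times d)=u_1u_3-u_2^2$ is nonzero at $z^*$. This form vanishes on $\langle z_0,z_1\rangle$ and on $\mathbb Cz_3$. Hence $\bar z_0,\bar z_1$ are independent and $\bar z_3\ne0$ in $N_0/\mathbb Cz^*$. Each of the three quantities is thus a nonzero polynomial in $\theta$. ∎

**6.2. Theorem.** *Let $X=X_{\Lambda_\theta}$ with $\theta$ general, and let $R=R(X)$.*

(a) *We have $\operatorname{ML}(R)=\mathbb C$.*

(b) *The group generated by the $\mathbb G_a$-actions on $\operatorname{Spec}R$ has a dense open orbit. It acts $k$-transitively on this orbit for every $k\ge1$.*

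*Proof.* Choose $\theta$ so that Lemma 6.1 holds for both $\Lambda_\theta$ and $\iota(\Lambda_\theta)$, each put in normal form. From now on $s_1$ and the $u_i$ denote elements of $R$ of degree 1.

(a) Choose $i$ such that $Q=s_1^iq$ belongs to $R$. By Theorem 4.1(a),
$$R_{s_1Q}=\mathbb C[t,\xi,\eta,q^{-1}][s_1^{\pm1}].$$
The derivations
$$D_1=\xi\,\partial_t+P'(t)\,\partial_\eta,\qquad D_2=\eta\,\partial_t+P'(t)\,\partial_\xi$$
kill $q$ and $s_1$, and are locally nilpotent on this ring. After multiplication by a large power of $s_1Q$, they restrict to locally nilpotent derivations of $R$.

The kernel of $D_1$ in $\mathbb C(X)=\mathbb C(t,\xi,q)$ is $\mathbb C(\xi,q)$. Since $D_2q=0$ and $D_2\xi=P'\ne0$, the common kernel of $D_1$ and $D_2$ is $\mathbb C(q)$.

The subring $\operatorname{ML}(R)$ is stable under all automorphisms of $R$, so it is graded. Suppose that it contains a nonzero homogeneous element $r$ of degree $j>0$. By the preceding paragraph,
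$$r=s_1^j\,\varphi(q)$$
for some nonzero rational function $\varphi$ in one variable. We claim that

$$r\text{ vanishes identically on }\ell\text{, but not on }\ell'.\tag{12}$$

The function $q$ is nonconstant on $\ell'$, so $r$ is not identically zero there. Moreover, $r/s_1^j$ restricts to a polynomial of degree at most $j$ on $\ell'\cap X_1=\mathbb A^1$. Since $q$ restricts to a polynomial of degree 5, it follows that $\varphi$ is a polynomial with $5\deg\varphi\le j$.

Now work in the chart $x_0=1$. Let $\mathfrak n$ be the maximal ideal of the local ring of $X$ at the generic point of $\ell$, and let $\operatorname{ord}$ be the $\mathfrak n$-adic valuation. By (2), $s_0,s_1\in\mathfrak n^2$. By (1),
$$u_1\equiv x_1u_0,\qquad u_2\equiv x_1u_1,\qquad u_3\equiv x_1u_2\pmod{\mathfrak n^2}.$$
So $w,u_2$ are regular parameters, and
$$s_1=c\cdot b\equiv wu_2\pmod{(u_2^2)+\mathfrak n^3}.$$
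Thus $\operatorname{ord}s_1=2$ and $\operatorname{ord}t\ge0$, and each ratio $u_i/s_1$ has order at least $-1$. The functions $\xi,\eta$ have degree at most 1 in these ratios, with coefficients in $\mathbb C[t]$. Hence $\operatorname{ord}q\ge-2$, and
$$\operatorname{ord}r\ge2j-2\deg\varphi>0.$$
This proves (12).

The same argument applied to $\iota(\Lambda_\theta)$ shows that $r$ vanishes identically on $\ell'$. This contradicts (12), so $\operatorname{ML}(R)=\mathbb C$.

(b) The ring $R$ is factorial, because $-K_X$ generates $\operatorname{Pic}X$. Let $r_1,r_2\in R$ be nonzero and coprime, and suppose that $r_1/r_2$ is killed by every locally nilpotent derivation $D$. Then $r_2Dr_1=r_1Dr_2$, so $r_i$ divides $Dr_i$. Local nilpotence forces $Dr_i=0$. By (a), $r_1/r_2$ is constant.

We conclude by the following result [AFKKZ, Proposition 5.1 and Theorem 2.2]. Let $Y$ be an irreducible affine variety of dimension at least 2 on which the only rational functions invariant under all $\mathbb G_a$-actions are the constants. Then these actions generate a group with an open orbit, and this group is $k$-transitive on that orbit for every $k$. ∎
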